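# Symmetry protection of the coexisting topological Anderson and critical phases in non-Hermitian quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Su–Schrieffer–Heeger chain with cosine-modulated nonreciprocity was recently found to host a topological Anderson insulator (TAI) with a critical bulk. We show that this coexistence is protected by a symmetry, which combines a half-period shift of the modulation with transposition. For arbitrary analytic hoppings with this symmetry, one explicit inequality guarantees that the Lyapunov exponent vanishes at every bulk energy. The coexistence therefore occupies an open set in an infinite-dimensional space of chains. We then prove that a generic symmetry-breaking perturbation of strength $\epsilon$ gives the bulk of the cosine chain a Lyapunov exponent proportional to $|\epsilon|$. The zeros of the hopping, the gap and the edge modes all survive, so the system becomes a localized TAI. A uniform offset of the nonreciprocity already has this effect, apart from isolated values of the intercell hopping.

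## I. Introduction

Disorder can turn a trivial insulator into a topological one [1]. The resulting topological Anderson insulator has been extended to non-Hermitian lattices [2] and to quasiperiodic Su–Schrieffer–Heeger (SSH) chains [3,4]. Quasiperiodic chains also support critical phases, which are neither extended nor localized. These are usually traced to incommensurate zeros of the hopping [5–9].

Zeng and Lü [10] brought the two phenomena together. For intracell hopping $v\pm\lambda\cos\theta_j$ and intercell hopping $w$, they computed the Lyapunov exponent and found a TAI with a critical bulk when $|w|<|v|<|\lambda|<2|w|$. Later work has treated long-range SSH chains [11], critical states with a skin effect [12], and solvable lattices where delocalization is confined to arcs in the complex plane [13]. Reference [14] reported that critical states in mosaic and Raman lattices become unstable when the relative phase of two modulations is detuned. These studies concern particular modulations. They leave open whether the coexistence in Ref. [10] is a stable phase, and what would protect it.

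In this work we answer both questions. Theorem 1 extends the coexistence to an open set of analytic hoppings that share one symmetry, for every irrational frequency. Its hypothesis is sharp for the cosine chain. Theorem 2 shows that generic weak violations of the symmetry localize the critical phase, although the hopping keeps its zeros. It holds throughout the critical region of Ref. [10] with $v\ne0$, and gives the localization length to leading order.

We use the terms as in Ref. [10]. "Localized" means a positive Lyapunov exponent, and "critical" means a vanishing exponent in the presence of hopping zeros. We do not compute multifractal dimensions.

Our main tool is Avila's quantization of slopes [15], as extended to singular matrices in Refs. [6,16]. Its use to obtain open classes of operators follows the idea of Ref. [17]. Lemma 2 is related to almost reducibility theorems [18,19]. We need an exact reduction that is holomorphic in the parameters, and we prove it directly.

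Section II introduces the model and Sec. III treats its topology. Section IV contains the two theorems. Section V discusses electric circuits and Sec. VI is a summary. The longer proofs are in the Appendix.

## II. Model Hamiltonian

We consider

$$H=\sum_j\big(t_jc^\dagger_{j,A}c_{j,B}+t'_jc^\dagger_{j,B}c_{j,A}+s_jc^\dagger_{j,B}c_{j+1,A}+s'_jc^\dagger_{j+1,A}c_{j,B}\big).\tag{1}$$

Here $t_j=t(\theta_j)$, and likewise for the other hoppings, with $\theta_j=\omega j+\phi$, $\omega=2\pi\alpha$ and $\alpha$ irrational. The four functions are real analytic, $2\pi$-periodic and not identically zero.

We write $\langle f\rangle$ for the average over $\operatorname{Re}\theta$, and set $\mathcal M(f)=\exp\langle\ln|f|\rangle$ on the real axis. To exclude the skin effect we always assume

$$\mathcal M(t)=\mathcal M(t'),\qquad \mathcal M(s)=\mathcal M(s').\tag{2}$$

The model of Ref. [10], which we call the cosine chain, is

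$$t=v+\lambda\cos\theta,\qquad t'=v-\lambda\cos\theta,\qquad s=s'=w.\tag{3}$$

It has the symmetry $H(\phi+\pi)=H(\phi)^T$, that is,

$$t'(\theta)=t(\theta+\pi),\qquad s'(\theta)=s(\theta+\pi).\tag{4}$$

Equation (4) implies Eq. (2) and leaves $t$ and $s$ arbitrary.

Let $a_j,b_j$ be the amplitudes of a solution of $H\psi=E\psi$. The vector $\Psi_j=(a_j,s'_{j-1}b_{j-1})^T$ obeys $t_js_j\Psi_{j+1}=A(\theta_j)\Psi_j$, where

$$A=\begin{pmatrix}E^2-p&-E\\ rE&-r\end{pmatrix},\qquad p=tt',\quad r=ss',\quad \det A=pr.\tag{5}$$

Under Eq. (4), $A$ has period $\pi$. Define

$$L(E,y)=\lim_{n\to\infty}\frac1n\Big\langle\ln\Big\|\prod_{j=n-1}^{0}A(\theta+j\omega+iy)\Big\|\Big\rangle,\qquad J(y)=\tfrac12\langle\ln|pr(\theta+iy)|\rangle .$$

The inverse localization length per cell is

$$\gamma(E)=L(E,0)-J(0),\qquad J(0)=\ln[\mathcal M(t)\mathcal M(s)].\tag{6}$$

The matrix $A$ is *dominated* if it has two continuous, complementary, invariant lines, one of which grows uniformly faster than the other. We use the following facts about analytic $2\times2$ matrices over an irrational rotation. The first three are from Ref. [16] and the last is from Ref. [20].

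- **F1.** $L\ge J$, $L$ is convex in $y$, and both depend continuously on $A$ in the analytic topology.
- **F2.** At a height where $L>J$, the two one-sided slopes of $L$ in $y$ are integers. They are even if $A$ has period $\pi$. They coincide if and only if $A$ is dominated at that height.
- **F3.** Domination is an open condition and follows from a strictly invariant cone. Where it holds, $L$ is pluriharmonic in holomorphic parameters.
- **F4.** Products of $n$ matrices are bounded by $e^{n(L+o(1))}$, uniformly in the phase and on compact parameter sets.

By Jensen's formula, $\langle\ln|f(\theta+iy)|\rangle$ is piecewise linear in $y$. Its slope jumps by the number of zeros at that height.

We define the bulk spectrum $\Sigma$ as the set of energies at which $A$ is not dominated on the real axis. The density of states is defined through the Thouless formula, as the probability measure $\nu=\Delta_E\gamma/4\pi$. It is supported on $\Sigma$ by F3, and it has no atoms because $\gamma$ is continuous.

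Put $\|f\|_y=\max_\theta|f(\theta+iy)|$ and $R=\|p\|_0^{1/2}+\|r\|_0^{1/2}$.

**Lemma 1.** *The set $\Sigma$ lies in the disc $|E|\le R$. It contains the spectrum of the infinite chain for every $\phi$.*

The proof is in Appendix A. A statement valid on $\Sigma$ thus covers every bulk state.

## III. Topological Anderson insulator

Suppose that $s$ and $s'$ have no real zeros and that

$$\mathcal M(t)<\mathcal M(s).\tag{7}$$

At $E=0$ we have $A=\operatorname{diag}(-p,-r)$. The second entry never vanishes and has the larger logarithmic average, so $A$ is dominated by F4. By Lemma 1, zero energy lies in a true spectral gap.

The gap stays open as $t$ and $t'$ are scaled to zero. The chain is therefore in the class of the nontrivial dimerized SSH chain. Its zero modes satisfy

$$a_{j+1}=-\frac{t'_j}{s_j}a_j,\qquad b_{j-1}=-\frac{t_j}{s'_{j-1}}b_j .$$

They decay from the left and right ends, respectively, at least at the rate $\ln[\mathcal M(s)/\mathcal M(t)]$.

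Equation (7) is the familiar zero-mode criterion [3,10], here accompanied by a gap. The phase is a TAI when the chain with averaged hoppings is trivial. Under Eq. (4) this means $|\langle t\rangle|>|\langle s\rangle|$.

## IV. Extended, critical and localized phases

### A. Protection by symmetry

Let $\rho(y)$ be the largest eigenvalue of

$$\begin{pmatrix}R^2+\|p\|_y&R\\ R\|r\|_y&\|r\|_y\end{pmatrix}.$$

**Theorem 1.** *Assume Eq. (4). Suppose that for some $y_*>0$ within the strip of analyticity*

$$\rho(y_*)<e^{2y_*}\mathcal M(t)\mathcal M(s).\tag{8}$$

*Then $\gamma=0$ on all of $\Sigma$, so there is no mobility edge. Moreover:*

*(a) If $t$ and $s$ have no real zeros, then $L(E,y)$ is constant near $y=0$ for every $E\in\Sigma$. This is the subcritical, or extended, regime of Ref. [15].*

*(b) If $t$ has a real zero, then $s$ has none and Eq. (7) holds. The chain is gapped and nontrivial, and its bulk is critical. No $E\in\Sigma$ admits a Bloch wave in the form of an analytic $\pi$-periodic invariant line of $A$.*

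*Proof.* Let $E\in\Sigma$. Bounding the entries of $A$ by Lemma 1 gives

$$L(E,\pm y_*)\le\ln\rho(y_*)<J(0)+2y_*\le L(E,0)+2y_* .$$

By convexity, both slopes of $L$ at $y=0$ lie strictly between $-2$ and $2$. If $\gamma>0$, they are even integers by F2, so both vanish. Then $A$ is dominated, contrary to $E\in\Sigma$. Hence $\gamma=0$.

(a) Here $J$ is constant near $y=0$. Suppose that $L>J$ at arbitrarily small $y>0$. The slope at those heights is positive and even, so $L(E,y_*)\ge J(0)+2y_*$. This contradicts the bound above. Negative $y$ is treated in the same way.

(b) A real periodic function with a zero has at least two, counted with multiplicity. Jensen's formula then gives $\rho(y_*)\ge\|p\|_{y_*}\ge e^{2y_*}\mathcal M(t)^2$. Together with Eq. (8), this yields Eq. (7). A zero of $s$ would give the opposite inequality, so $s$ has none.

An invariant line would make $A$ triangular, with analytic $\pi$-periodic diagonal entries $d_1,d_2$. Then $L=\max_i\langle\ln|d_i|\rangle$, and both averages equal $J(0)$ at $y=0$. Their right slopes are even and add up to $2J'(0^+)\ge2$. One of them is at least $2$, which was excluded above. ∎

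Equation (8) is an open condition on $(t,s)$. So are a sign change of $t$ and the inequality $|\langle t\rangle|>|\langle s\rangle|$. The chains in which the TAI coexists with a critical bulk therefore contain an open set of symmetric analytic hoppings.

For the cosine chain with $|\lambda|>|v|$, we have $e^{-2y}\rho(y)\to\lambda^2/4$ and $\mathcal M(t)\mathcal M(s)=|\lambda w|/2$. Thus Eq. (8) holds for large $y_*$ whenever $|\lambda|<2|w|$. The open set contains the whole coexistence region of Ref. [10].

Where Eq. (8) holds, the boundaries are known for any shape of modulation. Take $t=v+\lambda f$ with $f(\theta+\pi)=-f(\theta)$, and let $s$ have no zeros. The extended–critical boundary is then $|\lambda|\max|f|=|v|$.

The entire phase diagram can be found when both bonds carry a first harmonic. Keep $t,t'$ as in Eq. (3), and let $s,s'=w\pm\mu\cos(\theta+\varphi)$. By F1, $L(E,y)-2|y|\to\ln\Lambda$ as $|y|\to\infty$, where $\Lambda=\max(\lambda^2,\mu^2)/4$. Convexity gives $L(E,0)\ge\ln\Lambda$.

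If $E\in\Sigma$ and $\gamma>0$, the two slopes at $y=0$ are different elements of $\{-2,0,2\}$. Then $L$ is linear on one half-line, and $L(E,0)=\ln\Lambda$. Therefore

$$\gamma(E)=\max\Big\{0,\ \ln\frac{\max(\lambda^2,\mu^2)}{4\mathcal M(t)\mathcal M(s)}\Big\},\qquad E\in\Sigma.\tag{9}$$

Here $2\mathcal M(t)$ equals $|v|+\sqrt{v^2-\lambda^2}$ for $|\lambda|\le|v|$ and $|\lambda|$ otherwise, and similarly for $s$. The gapped TAI has a critical bulk in the window

$$|w|<|v|<|\lambda|<|w|+\sqrt{w^2-\mu^2}.\tag{10}$$

Setting $\mu=0$ recovers the result of Ref. [10].

### B. Localization by symmetry breaking

The protection is a parity effect. In the critical phase $J$ has slope $1$ above the real axis. With period $\pi$, an exponent that lies above $J$ must have even slope, so it cannot run parallel to $J$. With period $2\pi$ it can. We now show that it generically does.

Take the cosine chain with $0<|v|<\lambda<2w$, where the signs of $\lambda$ and $w$ are a convention. Put $q=e^{i\omega}$ and assume

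$$\lim_{n\to\infty}n^{-1}\ln|1-q^n|=0.\tag{11}$$

This holds for almost every $\alpha$, including the golden mean.

Add to each hopping $\epsilon$ times a real trigonometric polynomial, keeping Eq. (2). We denote perturbed quantities by a subscript $\epsilon$. Two examples will be used.

- **Reciprocal distortion.** Multiply $t,t'$ by $1+\epsilon f_1(\theta)$ and $s,s'$ by $1+\epsilon f_2(\theta+\omega/2)$. Here $f_1,f_2$ are real combinations of $\cos\theta$, $\sin\theta$, $\cos3\theta$ and $\sin3\theta$.
- **Uniform offset.** Take $t,t'=v\pm(\epsilon+\lambda\cos\theta)$. For small $\epsilon$, $\mathcal M(t)=\mathcal M(t')=\lambda/2$ exactly, so no skin effect appears.

**Theorem 2.** *There is a function $\Theta(E)$, holomorphic near $\Sigma$ and linear in the perturbation, with the following properties.*

*(a) Uniformly for $E\in\Sigma_\epsilon$,*

$$\gamma_\epsilon(E)=|\epsilon|\,\Gamma(E)+O(\epsilon^2),\qquad \Gamma(E)=\max\{|\operatorname{Re}\Theta(E)|,|\operatorname{Re}\Theta(\bar E)|\}.\tag{12}$$

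*The mean exponent is $\int\gamma_\epsilon\,d\nu_\epsilon=\bar\Gamma|\epsilon|+o(\epsilon)$, where $\bar\Gamma=\int\Gamma\,d\nu$.*

*(b) For Lebesgue almost every reciprocal distortion $(f_1,f_2)\in\mathbb R^8$, $\Gamma>0$ holds $\nu$-almost everywhere. The fraction of localized states, $\nu_\epsilon\{\gamma_\epsilon>0\}$, tends to $1$ as $\epsilon\to0$ with $\epsilon\ne0$.*

*(c) For the uniform offset at fixed $v$ and $\lambda$, $\bar\Gamma>0$ for every $w>\lambda/2$ outside a set of isolated values. For large $w$,*

$$\Gamma(E)=\frac1{2w|\cos\pi\alpha|}+O(w^{-2})\tag{13}$$

*uniformly on $\Sigma$. In that case every bulk state is localized for small $\epsilon\neq0$.*

The simple zeros of $t$ and $t'$ persist under these perturbations, and so does Eq. (7). For $w<|v|$ the critical TAI thus becomes a gapped TAI with localized bulk states. The cosine chain has no such phase.

The proof rests on the following lemma, proved in Appendix B. Let $y_0=\ln(2w/\lambda)$ and $U=\{E:\gamma(E)<y_0\}$. Since $\gamma(0)=y_0$, the set $U$ excludes $E=0$.

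**Lemma 2.** *For the unperturbed chain, $\Sigma=\{\gamma=0\}$. There is a traceless matrix $Q$, holomorphic for $E\in U$ and $\gamma(E)<\operatorname{Im}\theta<y_0$, such that*

$$Q^2=1,\qquad Q(\theta+\omega)A(\theta)=A(\theta)Q(\theta),\qquad Q(\theta+\pi)=-Q(\theta).\tag{14}$$

*Proof of Theorem 2(a).* We first reduce $A$ to a constant matrix in the strip, up to a scalar factor. Let $E$ range over a small disc in $U$. Holomorphic line bundles over the product of a disc and an annulus are trivial. Hence $Q$ has a nonvanishing holomorphic eigenvector $e(\theta)$ with eigenvalue $+1$.

The frame $Z=(e(\theta),e(\theta+\pi))$ diagonalizes $A$, with entries $d(\theta)$ and $d(\theta+\pi)$. Their product has the winding number of $p$, which is $-2$ above the real axis. So $d=e^{-i\theta+\psi(\theta)}$ with $\psi$ periodic. By Eq. (11), rescaling $e$ removes the nonconstant Fourier modes of $\psi$. We obtain

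$$Z(\theta+\omega)^{-1}A(\theta)Z(\theta)=d_0e^{-i\theta}\sigma_3,\qquad Q=Z\sigma_3Z^{-1},\tag{15}$$

with $d_0$ independent of $\theta$.

In this frame the perturbed matrix is $d_0e^{-i\theta}\sigma_3[1+\epsilon V+O(\epsilon^2)]$, where $V=Z^{-1}A^{-1}(\partial_\epsilon A)Z$. We apply one averaging step, as in Ref. [21]. A change of frame by $1+\epsilon N$ replaces $V$ with

$$V+N(\theta)-\sigma_3N(\theta+\omega)\sigma_3 .$$

The divisors are $1-q^m$ on the diagonal and $1+q^m$ off it. By Eq. (11), an analytic $N$ removes everything except the averages of $V_{11}$ and $V_{22}$. Up to a scalar factor, the matrix becomes $\sigma_3e^{\epsilon\Theta\sigma_3}+O(\epsilon^2)$, where

$$\Theta=\tfrac12\big\langle\operatorname{tr}(QA^{-1}\partial_\epsilon A)\big\rangle.\tag{16}$$

The average does not depend on the height within the strip.

The norm of the new matrix bounds its exponent from above. If $|\epsilon\operatorname{Re}\Theta|$ exceeds a large multiple of $\epsilon^2$, the cone around the expanding axis is invariant and gives the matching lower bound. Otherwise $L\ge J$ suffices. Hence

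$$L_\epsilon(E,y)-J_\epsilon(y)=|\epsilon\operatorname{Re}\Theta(E)|+O(\epsilon^2).\tag{17}$$

By compactness, this is uniform for $\gamma(E)\le y_0/4$ and $y_0/2\le y\le3y_0/4$. That set of energies contains $\Sigma_\epsilon$ for small $\epsilon$, by F3. Complex conjugation gives the same formula at $-y$, with $\Theta(\bar E)$ in place of $\Theta(E)$.

It remains to return to the real axis. For small $\epsilon$, the only zeros of $p_\epsilon r_\epsilon$ with $|y|\le y_0$ are four simple real ones. Thus $J_\epsilon(y)=J_\epsilon(0)+|y|$ in that range.

By Eq. (17), the chord of $L_\epsilon$ between $y_0/2$ and $3y_0/4$ has slope $1+O(\epsilon^2)$. A convex function lies above the extension of its chord. Extending to $y=0$ from both sides gives $\gamma_\epsilon\ge|\epsilon|\Gamma-O(\epsilon^2)$.

Conversely, suppose that $\gamma_\epsilon$ exceeds $L_\epsilon-J_\epsilon$ at both $y=\pm y_0/2$. Then $\gamma_\epsilon>0$, and the slopes at $y=0$ lie strictly between $-1$ and $1$. By F2 they vanish, so $E\notin\Sigma_\epsilon$. This proves Eq. (12).

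Finally, $\nu_\epsilon\to\nu$ weakly by F1, which gives the mean exponent. ∎

For a symmetric perturbation, the integrand in Eq. (16) is odd under $\theta\to\theta+\pi$. Then $\Theta=0$, in agreement with Theorem 1. Parts (b) and (c) are proved in Appendices C and D.

## V. Experimental consequences for electric circuits

In the topolectrical circuit [22] proposed in Ref. [10], impedance converters produce intracell couplings $C_1\pm Z(\theta_j)$. Our results separate two kinds of systematic error in these elements.

A sufficiently small analytic distortion that keeps $Z(\theta+\pi)=-Z(\theta)$ preserves Eq. (4), and the critical phase survives. A common bias, $Z\to Z+\epsilon$, is the uniform offset. It produces a mean inverse localization length $\bar\Gamma|\epsilon|$.

Sweeping the bias through zero therefore provides a test. The mean bulk decay rate should show a V-shaped minimum at zero bias, while the boundary resonances stay at zero admittance.

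## VI. Summary

We have identified the symmetry $H(\phi+\pi)=H(\phi)^T$ as the protection of the coexisting TAI and critical phases. With this symmetry, the coexistence extends to an open set of analytic hoppings and has exact boundaries for first-harmonic modulation of both bonds. When the symmetry of the cosine chain is weakly and generically broken, the bulk acquires a localization length proportional to $1/|\epsilon|$ and the topology is unchanged. Zeros of the hopping are thus not sufficient for criticality, even arbitrarily close to a critical phase. Strong symmetry breaking and the multifractal spectrum of the protected phase remain open.

## Appendix

### A. Proof of Lemma 1

The argument adapts the relation between domination and the resolvent for self-adjoint Jacobi matrices [23]. Number the sites by integers. Put $h_n=H_{n,n+1}$, $h'_n=H_{n+1,n}$ and $k_n=h_nh'_n$, so that $k_n$ alternates between $p$ and $r$. For an $A$ site $n$,

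$$A=F_{n+1}F_n,\qquad F_n=\begin{pmatrix}E&-1\\k_n&0\end{pmatrix}.\tag{A1}$$

The matrix $F_n$ acts on the ratio of components by $\zeta\mapsto k_n/(E-\zeta)$. For $|E|>R$, $A$ therefore maps the disc $|\zeta|\le\|r\|_0^{1/2}$ strictly into itself, and is dominated.

Now let $E\notin\Sigma$. Choose columns $u_{n+1}=F_nu_n$ along the fast line and rows $\ell_n=\ell_{n+1}F_n$ annihilating the slow line, with $\ell_nu_n=1$. Let $X_n$ and $X'_n$ be the first components of $u_n$ and $\ell_{n+1}$. Then

$$X_{n+1}=EX_n-k_{n-1}X_{n-1},\quad X'_{n-1}=EX'_n-k_nX'_{n+1},\quad X_{n+1}X'_n-k_nX_nX'_{n+1}=1 .$$

These relations say that the matrix

$$G_{mn}=h_m\cdots h_{n-1}X_mX'_n,\qquad G_{nm}=h'_m\cdots h'_{n-1}X_mX'_n\qquad(m\le n)$$

is a formal two-sided inverse of $E-H$.

Domination gives $|X_mX'_n|\le Ce^{-(L-o(1))(n-m)/2}$. By Eq. (2) and F4, both hopping products are at most $Ce^{(J(0)+o(1))(n-m)/2}$. Since $L>J(0)$, $G$ decays exponentially off the diagonal and is bounded. ∎

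### B. Proof of Lemma 2

We construct $Q$ as a power series around $w=\infty$, $\operatorname{Im}\theta=\infty$. We then show that it continues to the whole region where the normalized exponent vanishes.

**1. The exponent in the strip.** Put $\kappa=1/w$ and $x=(E^2-w^2)/w$. For $E\neq0$,

$$K_0AK_0^{-1}=wB,\qquad K_0=\begin{pmatrix}E&-1\\w/E&0\end{pmatrix},\qquad B=\begin{pmatrix}x&-(1+\kappa x)p\\1&-\kappa p\end{pmatrix}.$$

We now allow complex $x$ and complex $\kappa$ with $|\kappa|<2/\lambda$. Set $y_0=\ln(2/\lambda|\kappa|)$, which is infinite at $\kappa=0$.

Since $\det B=p$, we have $J_B(y)=\ln(\lambda/2)+|y|$. Define $g(x,\kappa)=L_B(0)-J_B(0)$. This function is continuous and nonnegative, and equals $\gamma(E)$ for physical parameters.

Conjugating by $\operatorname{diag}(x,1)$ turns $B$ into $x\left(\begin{smallmatrix}1&0\\1&0\end{smallmatrix}\right)+O(1)$. Hence $g=\ln|x|+O(1)$ at large $x$, uniformly in $\kappa$.

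As $|y|\to\infty$, $L_B-2|y|\to\ln(|\kappa|\lambda^2/4)$ by F1. Wherever $L_B>J_B$, the slope is $0$ or $\pm2$ by F2. A slope $\pm2$ persists out to $y=\pm\infty$ and forces $L_B\le\ln(|\kappa|\lambda^2/4)+2|y|$. For $|y|<y_0$ this bound is less than $J_B$, so only slope $0$ can occur. Therefore

$$L_B(y)=\ln(\lambda/2)+\max\{g,|y|\},\qquad |y|<y_0.\tag{B1}$$

If $g>0$, then $B$ is dominated and $g$ is pluriharmonic nearby. In particular, $\Sigma=\{\gamma=0\}$.

Let $\xi=e^{i\theta}$ and $\eta=\kappa/\xi$, and write $u=(\xi,\eta)$. The shift of $\theta$ acts as $\mathcal Ru=(q\xi,q^{-1}\eta)$. Write $-p=(\lambda h/2\xi)^2$, where $h(\xi)$ is even, holomorphic and nonzero for $|\xi|<1$, with $h(0)=1$. With $K=\operatorname{diag}(q^{1/2}\lambda/2\xi,1)$, define

$$M=\frac{2\xi}{q^{1/2}\lambda h}K(q\xi)^{-1}BK(\xi)=\begin{pmatrix}2q^{1/2}x\xi/(\lambda h)&(1+x\xi\eta)h\\ 1/h&q^{-1/2}\lambda\eta h/2\end{pmatrix}.\tag{B2}$$

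This matrix satisfies

$$\det M=-1,\qquad M|_{u=0}=\sigma_1,\qquad M(-u)=-\sigma_3M(u)\sigma_3 .$$

Let $M_k(u)=M(\mathcal R^{k-1}u)\cdots M(u)$, and consider the open set

$$\Omega=\{(x,\xi,\eta):\ |\xi|<e^{-g(x,\xi\eta)},\ |\eta|<2/\lambda\}.$$

For $\xi\ne0$, these inequalities say $g<y<y_0$. By Eq. (B1), $M$ then has exponent zero. F4 gives

$$\|M_k\|\le e^{o(k)}\quad\text{locally uniformly in }\Omega.\tag{B3}$$

The maximum principle in $\xi$ extends the bound across $\xi=0$.

**2. Formal solution.** There is a formal power series $\Phi(u)=1+\cdots$ with

$$M(u)\Phi(u)=\Phi(\mathcal Ru)\sigma_1,\qquad \Phi(-u)=\sigma_3\Phi(u)\sigma_3.\tag{B4}$$

To see this, suppose that $M$ has been reduced to $(1+N_k+\cdots)\sigma_1$, with $N_k$ homogeneous of degree $k$, preserving the determinant and the symmetry. Then $N_k$ is traceless. It is proportional to $\sigma_3$ for even $k$, and lies in the span of $\sigma_1,\sigma_2$ for odd $k$.

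A change of frame by $\exp(\xi^i\eta^jS)$ with $i+j=k$ subtracts $\xi^i\eta^j(q^{i-j}S-\sigma_1S\sigma_1)$ from $N_k$. This multiplies $S=\sigma_2,\sigma_3$ by $q^{i-j}+1$, and $S=\sigma_1$ by $q^{i-j}-1$. The last factor is needed only for odd $k$, when $i\ne j$. No divisor vanishes, so $N_k$ can be removed and the induction continues.

The formal series $\hat Q=\Phi\sigma_1\Phi^{-1}$ is traceless and satisfies

$$\hat Q^2=1,\qquad \hat Q(\mathcal Ru)M=M\hat Q,\qquad \hat Q(-u)=-\sigma_3\hat Q(u)\sigma_3.\tag{B5}$$

**3. Convergence.** Define the interpolating polynomial

$$\Pi_n(\tau)=\tau\sum_{|m|\le n}q^{-m}\prod_{\substack{|l|\le n\\ l\ne m}}\frac{\tau^2-q^{2l}}{q^{2m}-q^{2l}}=\sum_{k=0}^{4n+1}\pi_{n,k}\tau^k .$$

It obeys $\Pi_n(\pm q^m)=\pm1$ for $|m|\le n$. By F4, the numerator products are at most $e^{o(n)}$ on $|\tau|=1$.

The denominator products have modulus $P_{n+m}P_{n-m}$, where $P_k=\prod_{j=1}^k|1-q^{2j}|$. We use the identity [24]

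$$\sum_{k\ge0}\frac{\zeta^k}{\prod_{j=1}^k(1-q^{2j})}=\exp\sum_{k\ge1}\frac{\zeta^k}{k(1-q^{2k})}.$$

By Eq. (11), the right side converges for $|\zeta|<1$. Hence $P_k\ge e^{-o(k)}$, and so $\sum_k|\pi_{n,k}|\le e^{o(n)}$.

Set $Q_n=\sum_k\pi_{n,k}M_k$. It is holomorphic in $\Omega$, and locally bounded by $e^{o(n)}$ because of Eq. (B3).

Equation (B4) gives $M_k=\Phi(\mathcal R^ku)\sigma_1^k\Phi(u)^{-1}$ as formal series. Writing $\Phi=\sum\Phi_{ij}\xi^i\eta^j$, we find

$$Q_n=\sum_{i,j}\Phi_{ij}\xi^i\eta^j\,\Pi_n(q^{i-j}\sigma_1)\,\Phi^{-1}=\hat Q+O(|u|^{n+1}).$$

Thus $Q_{n+1}-Q_n$ vanishes to order $n+1$ at $u=0$. By the Schwarz lemma, it is exponentially small in $n$ near $u=0$.

Let $\Omega_0$ be the component of $\Omega$ that contains $\{u=0\}$. Hadamard's three-spheres inequality, applied along a finite chain of balls with the bound $e^{o(n)}$, propagates the exponential smallness to every compact subset of $\Omega_0$. So $Q_n$ converges there to a holomorphic matrix with Taylor series $\hat Q$. The identities (B5) hold throughout $\Omega_0$ by analytic continuation.

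**4. The physical points lie in $\Omega_0$.** Consider

$$\mathcal D=\{(x,\kappa):\ 0\le\kappa<2/\lambda,\ \lambda\kappa e^{g}<2\},$$

and let $\mathcal C$ be one of its connected components. For fixed $\kappa>0$, each component of $\{g<y_0\}$ is bounded and has $g=y_0$ on its boundary. It contains a zero of $g$, since otherwise $g$ would be harmonic there with an interior minimum.

Suppose that $\mathcal C$ does not meet $\kappa=0$. Choose zeros of $g$ in $\mathcal C$ whose $\kappa$ tends to its infimum over $\mathcal C$. They are bounded, so they accumulate at another zero of $g$. This point belongs to $\mathcal D$, and hence to $\mathcal C$. Since $\mathcal C$ is relatively open, the infimum is attained at $\kappa=0$, a contradiction.

Every point of $\mathcal D$ is therefore joined to $\kappa=0$ by a path in $\mathcal D$. The formulas

$$\xi=(\lambda\kappa e^{-g}/2)^{1/2},\qquad \eta=(2\kappa e^{g}/\lambda)^{1/2}$$

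lift this path to a path in $\Omega$ that ends at $u=0$. For given $(x,\kappa)$ the admissible $\xi$ form an annulus, so all of them lie in $\Omega_0$.

Transforming back with $K$ and $K_0$, and using $K(-\xi)=-\sigma_3K(\xi)$, turns Eq. (B5) into Eq. (14). ∎

### C. Proof of Theorem 2(b)

**1. A linear recursion.** Transport $Q$ from site to site by $Q^{(n+1)}F_n=F_nQ^{(n)}$, and put $\beta_n=Q^{(n+1)}_{22}$. With $z=E^2\neq0$, comparing entries shows that this relation is equivalent to

$$EQ^{(n)}_{12}=\beta_n+\beta_{n-1},\qquad Q^{(n+1)}_{21}=-k_nQ^{(n)}_{12},$$

$$z(\beta_n-\beta_{n-1})=k_n(\beta_n+\beta_{n+1})-k_{n-1}(\beta_{n-2}+\beta_{n-1}).\tag{C1}$$

In particular, the $\beta_n$ determine $Q$.

Write $\beta_n=Y(\theta_j)$ on the intracell bond of cell $j$, and $\beta_n=W(\theta_j+\omega/2)$ on the following bond. Since $(\partial F_n)F_n^{-1}=\operatorname{diag}(0,\partial k_n/k_n)$, Eq. (16) becomes

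$$\Theta=\tfrac12\big\langle Y(\theta)\,\partial_\epsilon\ln p+W(\theta+\omega/2)\,\partial_\epsilon\ln r\big\rangle.\tag{C2}$$

For a reciprocal distortion, this is $\Theta=\langle f_1Y+f_2W\rangle$.

By Eq. (14), the Fourier coefficients $Y_m,W_m$ vanish for even $m$. Put $S_m=\sin m\pi\alpha$, $C_m=\cos m\pi\alpha$ and $p_*=v^2-\lambda^2/2$. The sum and difference of Eq. (C1) on the two sites of a cell give

$$(z-w^2-p_*)S_mW_m+\tfrac{\lambda^2}4(S_{m-2}W_{m-2}+S_{m+2}W_{m+2})=2w^2S_mC_mY_m,\tag{C3}$$

$$\begin{aligned}&(z-w^2+p_*)C_mW_m-\tfrac{\lambda^2}4(C_{m-2}W_{m-2}+C_{m+2}W_{m+2})\\&\qquad=(z-p_*+w^2\cos m\omega)Y_m+\tfrac{\lambda^2}4(Y_{m-2}+Y_{m+2}).\end{aligned}\tag{C4}$$

This system is invariant under $m\to-m$, and its coefficients are real apart from $z$. Because $S_m\neq0$, a solution is determined by its values at $m=\pm1$.

Call $E\in\Sigma$ *exceptional* if $\operatorname{Re}\Theta(E)=0$ for all $(f_1,f_2)$. This means

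$$Y_m=-\overline{Y_{-m}},\qquad W_m=-\overline{W_{-m}}\qquad(m=\pm1,\pm3).\tag{C5}$$

We show that there are only finitely many such energies.

**2. Nonreal $z$.** The right sides of Eq. (C5) solve the recursion with $\bar z$ in place of $z$. Subtracting the two systems at $m=\pm1$ gives

$$(z-\bar z)S_mW_m=0,\qquad (z-\bar z)(C_mW_m-Y_m)=0 .$$

Hence $Y_{\pm1}=W_{\pm1}=0$ and $Q=0$, which contradicts $Q^2=1$.

**3. Real $z$.** Now both sides of Eq. (C5) solve the same recursion, so Eq. (C5) holds for all $m$. By Lemma 2, the coefficients with $m<0$ are $O(e^{-y|m|})$ for every $y<y_0$. The same is therefore true for $m>0$.

The reflected sequence $(Y_{-m},W_{-m})$ then defines a second traceless invariant matrix in the strip. In the frame of Eq. (15), any such matrix is a constant multiple of $\sigma_3$, because $q^m\ne\pm1$ for $m\neq0$. Since reflection is an involution, it follows that

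$$Y_1=cY_{-1},\qquad W_1=cW_{-1},\qquad c=\pm1.\tag{C6}$$

These conditions are holomorphic in $E\in U$. Suppose that they held identically on a component of $U$. The recursion would give $Y_m=cY_{-m}$ and $W_m=cW_{-m}$ for all $m$. So $Q$ would extend across the real axis, with Eq. (14), for every energy in that component.

The component contains an energy with $\gamma>0$. There $A$ is dominated and its slow line is $\pi$-periodic. The matrix $Q$ preserves this line and acts on it by a constant sign. That contradicts $Q(\theta+\pi)=-Q(\theta)$. Hence Eq. (C6) has only finitely many solutions in the compact set $\Sigma$.

**4. Conclusion.** Since $\nu$ has no atoms, $\operatorname{Re}\Theta(E)$ is a nonzero linear form on $\mathbb R^8$ for $\nu$-almost every $E$. By Fubini's theorem, for almost every $(f_1,f_2)$ we have $\Gamma>0$ $\nu$-almost everywhere.

For each $\delta>0$, Eq. (12) and weak convergence give

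$$\liminf_{\epsilon\to0}\nu_\epsilon\{\gamma_\epsilon>0\}\ge\nu\{\Gamma>\delta\}.$$

Letting $\delta\to0$ finishes the proof. ∎

### D. Proof of Theorem 2(c)

For the uniform offset, $\partial_\epsilon r=0$ and

$$\partial_\epsilon\ln p=\frac{4\xi(1+\xi^2)}{\lambda h^2}.$$

Since $B^{-1}\partial_pB=\operatorname{diag}(0,1/p)$, the function $Y$ is the $22$ entry of $Q$ in the frame of Eq. (B2). Solving Eq. (B5) to first order gives

$$Q=\sigma_1+\frac{x\xi/\lambda-\lambda\eta/4}{\cos\pi\alpha}\,\sigma_3+O(|u|^2).$$

The average in Eq. (C2) keeps only the powers of $\xi\eta=\kappa$. Therefore

$$\Theta=\frac{\kappa}{2\cos\pi\alpha}+O(\kappa^2),\tag{D1}$$

uniformly for bounded $x$. The zeros of $g$ stay bounded as $\kappa\to0$, so this proves Eq. (13).

For general $w$, use the fact that $2\partial_xg$ is the Cauchy transform of the density of states in the variable $x$. This gives

$$\int\Theta\,d\nu=\frac1{2\pi i}\oint\Theta(x,\kappa)\,2\partial_xg(x,\kappa)\,dx ,$$

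where the contour is a regular level curve of $g$ with $0<g<y_0$.

By Appendix B, both factors are holomorphic in $(x,\kappa)$ near this curve. The same contour serves for nearby $\kappa$. Thus $\operatorname{Re}\int\Theta\,d\nu$ is real analytic on $0\le\kappa<2/\lambda$. By Eq. (D1) it is not identically zero, so its zeros are isolated. Since $\bar\Gamma\ge|\operatorname{Re}\int\Theta\,d\nu|$, the claim follows. ∎
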